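\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}\newcommand{\cT}{\mathcal T}
\newcommand{\an}{\mathrm{an}}\newcommand{\f}{\varphi}\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\MA}{MA}\DeclareMathOperator{\CPSH}{CPSH}
\DeclareMathOperator{\Sk}{Sk}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Psef}{Psef}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}\newtheorem*{corD}{Corollary D}

\title{Non-Archimedean Green's functions that are not piecewise linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

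\begin{document}

\begin{abstract}
We show that the Green's function of a divisorial valuation on the projective plane over $\C(\!(t)\!)$ can fail to be piecewise linear on a dual complex, even with real coefficients. On $\P^n$ with $n\ge3$, it can also fail to be invariant under retraction. This answers two questions of Boucksom and Jonsson. We further prove that every smooth polarized variety of dimension at least two carries a measure, with countable support in a dual complex, whose Monge--Amp\`ere potential is not invariant under retraction. Thus a question of Burgos Gil and Sombra has a positive answer only for curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over $K=\C(\!(t)\!)$, and $\om$ a semipositive closed $(1,1)$-form on $X^\an$ with ample class. Every snc model $\cX$ has a dual complex $\Delta_\cX\subset X^\an$ and a retraction $p_\cX\colon X^\an\to\Delta_\cX$. By the non-Archimedean Calabi--Yau theorem \cite{BFJ15,BGJKM}, a probability measure $\mu$ supported in a dual complex can be written as
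\[
\mu=\MA_\om(\f)
\]
for a continuous $\om$-psh function $\f\in\CPSH(\om)$, unique up to a constant. For the Dirac mass at a divisorial valuation $w$, the solution is the \emph{Green's function}
\[
\f_w=\sup\{\f\in\CPSH(\om)\mid\f(w)\le0\}.
\]

One may hope that a solution $\f$ has the following finiteness properties:
\begin{itemize}
\item[(R)] $\f$ is \emph{invariant under retraction}: $\f=\f\circ p_\cX$ for some snc model $\cX$;
\item[(P)] $\f$ is piecewise affine, with real coefficients, on every dual complex.
\end{itemize}
A function with both properties is called \emph{$\R$-PL}. On a curve, (R) always holds, and (P) holds when $\mu$ has finite support \cite{Thu}. Burgos Gil and Sombra asked whether (R) holds in general \cite[Appendix A, Question 2]{GJKM}.

Boucksom and Jonsson \cite{BJ} obtained two negative results. Their Theorem~A gives Green's functions that are not model functions, although these are still $\R$-PL. Their Theorem~B, based on a construction of Lesieutre \cite{Les}, gives a measure on $\P^3$ for which (R) fails. It is supported at finitely many quasimonomial points with real weights. A variant has a single divisorial point, but an irrational class. They asked whether $\f_w$ is $\R$-PL when $\om$ is rational \cite[Introduction]{BJ}, and whether (P) holds for measures with finite support \cite[Question 8.12(i)]{BJ}.

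Both questions have a negative answer in the smallest possible dimension. On $\P^n_K$, we let $\om$ be the form defined by $\mathcal O(1)$ on the standard model.

\begin{thmA}
There is a divisorial valuation $w$ on $\P^2_K$ such that $\f_w$ does not satisfy \emph{(P)}. More precisely, there are a segment $\gamma\colon[0,1]\to\Delta_\cX$ in a dual complex, an affine function $\ell$ and a constant $C>0$ such that
\[
C^{-1}s^2\le\f_w(\gamma(s))-\ell(s)\le Cs^2\qquad\text{for }0\le s\le1.
\]
\end{thmA}

\begin{thmB}
For every $n\ge3$, there is a divisorial valuation $w$ on $\P^n_K$ such that $\f_w$ satisfies neither \emph{(R)} nor \emph{(P)}.
\end{thmB}

The next result settles the question of Burgos Gil and Sombra for every pair $(X,\om)$. In particular, it provides counterexamples on surfaces.

\begin{thmC}
For every $(X,\om)$ with $\dim X\ge2$, there is $\f\in\CPSH(\om)$ which does not satisfy \emph{(R)}, and whose Monge--Amp\`ere measure is supported in a countable compact subset of a dual complex.
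\end{thmC}

Theorems A and B also spread to all varieties, at the cost of one dimension.

\begin{corD}
Let $(X,\om)$ be arbitrary. If $n\ge3$, the divisorial valuations $w$ for which $\f_w$ fails \emph{(P)} are dense in $X^\an$. If $n\ge4$, so are those for which $\f_w$ fails both \emph{(P)} and \emph{(R)}.
\end{corD}

We do not know whether (R) can fail on a surface for a measure with finite support, nor whether the bounds in Corollary~D can be lowered. Our measures are not Calabi--Yau measures. For the latter, positive results on a weak form of (R) are given in \cite{Li}; see also \cite{BL}.

Let us describe the examples. The method of \cite{BJ}, base change from a trivially valued field, only yields $\R$-PL Green's functions on surfaces. For Theorem~A we use three points in a two-dimensional torus, together with an infinite tropical curve that spirals towards a triangle and sends a leg to one of the three points at each corner. The spiral is the corner locus of an explicit psh function, and it also controls the Green's function from above. A Galois twist then merges the three points into one. For Theorem~C we lower this function in a thin tube along the spiral, in such a way that the maximum principle prevents the envelope from filling the tube back in.

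Theorem~B is independent of this construction. It uses a torus action to turn a non-polyhedral effective cone into a Green's function. That principle goes back to Nakayama \cite[IV.2.10]{Nak}, and its relevance to (P) was pointed out in \cite{BJ}. The cone comes from an elliptic curve with non-torsion normal bundle, as in \cite{CLTU}. The closely related blowup of $\P^1\times\P^1$ at eight general points is studied in \cite{DR}.

\subsection*{Structure of the paper}
Section~1 collects the tools. The spiral is built in \S2, where Theorem~A is proved. Theorem~C is proved in \S3, Theorem~B in \S4, and Corollary~D in \S5.

\subsection*{Notation and conventions}
We take $\log|t|=-1$ unless stated otherwise; the statements do not depend on this choice. Every finite extension of $K$ is again a Laurent series field over $\C$. Numbering in \cite{BJ} refers to the first arXiv version.

\section{Preliminaries}

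\subsection{Envelopes}
We use the following facts from \cite{BFJ15,BFJ16,BGJKM}, most of which are reviewed in \cite[\S8]{BJ}.
\begin{itemize}
\item[(F1)] If $\om$ is the curvature of a model metric on an ample line bundle $L$, then $\CPSH(\om)$ is the uniform closure of the Fubini--Study functions $m^{-1}\log\max_i\|s_i\|$, where the $s_i\in H^0(X,mL)$ have no common zero. These functions span the space of model functions.
\item[(F2)] If $\Sigma$ is a finite set of divisorial points and $c\colon\Sigma\to\R$, then $\sup\{\f\in\CPSH(\om)\mid\f|_\Sigma\le c\}$ lies in $\CPSH(\om)$, and its Monge--Amp\`ere measure is supported in $\Sigma$.
\item[(F3)] The operator $\MA_\om$ is continuous along uniformly bounded decreasing sequences. A bounded $\om$-psh function whose Monge--Amp\`ere measure is supported in a dual complex is continuous.
\end{itemize}

\subsection{Local notions}
Let $U$ be an open subset of the analytification of a smooth variety. We say that a continuous function $U\to\R$ is
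\begin{itemize}
\item \emph{harmonic} if it is locally of the form $m^{-1}\log|h|$, with $h$ an invertible analytic function;
\item \emph{admissible} if it is locally a finite maximum of harmonic functions;
\item \emph{psh} if it is a locally uniform limit of functions $m^{-1}\log\max_i|h_i|$, with finitely many $h_i$ analytic on $U$.
\end{itemize}
Admissible functions serve to build competitors. Indeed, being a semipositive model metric is a local property, stable under maxima of potentials \cite[\S\S2--3]{GM}. Hence:
\begin{itemize}
\item[(F4)] A metric on a line bundle over $X$ whose local potentials are admissible is a semipositive model metric.
\end{itemize}
Psh functions satisfy two maximum principles. On an affinoid domain, their maximum is attained on the Shilov boundary. On a smooth curve, after any ground field extension, they are subharmonic, and a subharmonic function is constant near any local maximum \cite[\S3.1]{Thu}.

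\subsection{Two criteria}
\begin{lem}\label{lem:P}
Let $N\subset\R^n$ be a polytope of dimension $n$ and $\iota\colon N\to X^\an$ a continuous map. Suppose that $z_1,\dots,z_n$ are invertible analytic functions near $\iota(N)$ such that $(\log|z_i|\circ\iota)_i$ is injective and piecewise affine. Then $\iota$ is a piecewise affine map into a dual complex. In particular, $\f\circ\iota$ is piecewise affine if $\f$ satisfies \emph{(P)}.
\end{lem}
\begin{proof}
Locally, $z_i$ has the same absolute value as a rational function. After subdividing $N$, we may thus assume that $\log|z_i|$ agrees on $\iota(N)$ with a model function $f_i$, determined on an snc model $\cX$.

For a dense set of $\xi\in N$, the values of $1,f_1,\dots,f_n$ at $x=\iota(\xi)$ are $\Q$-linearly independent. These values are rational combinations of the orders of $x$ along the components of $\cX_0$ through its center. So there are $n+1$ such components, and the orders are independent. This forces $x$ to be monomial, and to lie in an $n$-dimensional face on which $(f_i)$ is injective.

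By continuity, $\iota(N)$ lies in the union of these faces. Thus $\iota$ is a continuous selection among finitely many piecewise affine maps, and is itself piecewise affine.
\end{proof}

Call two sequences $(x_k)$, $(x'_k)$ in $X^\an$ \emph{twins} if every model function takes the same value at $x_k$ and $x_k'$ for all large $k$.

\begin{lem}\label{lem:R}
If $\f$ satisfies \emph{(R)} and $(x_k)$, $(x'_k)$ are twins, then $\f(x_k)=\f(x'_k)$ for all large $k$.
\end{lem}
\begin{proof}
Finitely many rational piecewise affine functions separate the points of $\Delta_\cX$, and their pullbacks under $p_\cX$ are model functions. Hence $p_\cX(x_k)=p_\cX(x'_k)$ for large $k$.
\end{proof}

\subsection{Charts}
\begin{lem}\label{lem:chart}
Let $p\in X$ be a closed point with residue field $K'$, and let $R\in\Z_{>0}$. There are arbitrarily small neighborhoods $U$ of $p$, each identified with an open polydisc in $\A^{n,\an}_{K'}$ containing $B_R:=\{\log\max|z_i|\le R\}$, such that:
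\begin{itemize}
\item[(i)] every $\f\in\CPSH(\om)$ is psh on $U$;
\item[(ii)] if $\Phi$ is a locally uniform limit of admissible functions on $\A^{n,\an}_{K'}$, then there are $\delta\in\Q_{>0}$ and $\f\in\CPSH(\om)$ with $\f=\delta\Phi$ on $B_R$;
\item[(iii)] two sequences in $B_R$ are twins provided that, for each $h$ in a dense set of polynomials, $|h(x_k)|=|h(x'_k)|$ for large $k$.
\end{itemize}
\end{lem}
\begin{proof}
Choose an ample line bundle $L$ with a model metric whose curvature $\alpha$ satisfies $\alpha\ge\om$, and such that $L\otimes\mathfrak m_p$ is generated by sections $s_1,\dots,s_N$. We may assume that some section $s_0$ does not vanish at $p$, and that $s_1/s_0,\dots,s_n/s_0$ are local coordinates. By \cite[Proposition 5.2]{BFJ16}, there are a model function $\theta$ and $\delta_0\in\Q_{>0}$ with $\om+dd^c\theta\ge\delta_0\alpha$.

On a small polydisc $U$ around $p$, both $\theta$ and $\|s_0\|$ are constant. After multiplying the $s_j$ with $j>n$ by a power of $t$, we have $\max_{j\ge1}\|s_j\|=\max_{1\le j\le n}\|s_j\|$ on $U$. Set $z_i=s_i/s_0$, and rescale $s_0$ so that $U\supset B_{R+3}$. Then (i) and (iii) follow from (F1), since $\CPSH(\om)\subset\CPSH(\alpha)$ and polynomials are dense among analytic functions on $B_R$.

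For (ii), pick $\lambda\in\Q_{>0}$ with $|\lambda\Phi|<1$ on $B_{R+3}$. The function
\[
\max\{\lambda\Phi,\ \log\max|z_i|-R-1\}
\]
equals its first term on $B_R$, and its second term on $B_{R+3}\setminus B_{R+2}$. It therefore glues with $\log\max_{j\ge1}|s_j/s_0|-R-1$ to give a metric on $L$. Applying (F4) to admissible approximants of $\Phi$, we see that this metric corresponds to some $\psi\in\CPSH(\alpha)$. Now take $\f=\theta+\delta_0\psi$, up to a constant.
\end{proof}

\section{The spiral}

\subsection{Three skeleta}
Let $K'$ be a finite extension of $K$, fix $a\in K'$ with $\log|a|=-1$, and consider the torus
\[
T=\{u_0u_1u_2=a\}.
\]
Set $y_i=\log|u_i|$ and $r_i=\log|1+u_i|$, with indices modulo $3$. Thus $y_0+y_1+y_2=-1$. We write $\|y\|=\max|y_i|$ and $T_0=\{\|y\|<5\}\subset T^\an$.

Let $\Sk_i\subset T^\an$ be the set of Gauss norms in $u_{i+1}$, of arbitrary radius, over the points of the skeleton of the $u_i$-line punctured at $0,-1,\infty$. The functions $(y_i,r_i,y_{i+1})$ identify $\Sk_i$ with a union of three half-planes in $\R^3$. These lie over the rays spanned by $(1,1)$, $(-1,0)$ and $(0,-1)$, and the first two form the skeleton of $T$. Let $\pi_i$ send a point of $T^\an\setminus\{u_i=-1\}$ to the point of $\Sk_i$ with the same three coordinates.

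We denote by $x_i(s)\in\Sk_i$ the point $(0,0,s)$, and by $w_i\in\Sk_i$ the divisorial point
\[
w_i=\left(0,-\tfrac8{21},\tfrac73\right).
\]
The next lemma is an instance of convexity on tropical varieties; compare \cite{APW}.

\begin{lem}\label{lem:convex}
Let $\psi$ be psh on $T_0$. Then $\psi\le\psi\circ\pi_i$, and $\psi$ is convex on each half-plane. If $x_i(s)=\sum\lambda_jp_j$ is a convex combination in $\R^3$ of points $p_j\in\Sk_i\cap T_0$, then $\psi(x_i(s))\le\sum\lambda_j\psi(p_j)$.
\end{lem}
\begin{proof}
It suffices to treat $\psi=\log|h|$ with $h=\sum h_m(u_i)u_{i+1}^m$. Then $\psi\circ\pi_i$ is the maximum over $m$ of $\log|h_m|\circ\pi_i+my_{i+1}$, which dominates $\psi$. Each $\log|h_m|$ is convex on the three rays, and its three outgoing slopes at the origin have nonnegative sum. It is thus bounded below by an affine function of $(y_i,r_i)$ with the same value at the origin.
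\end{proof}

\subsection{A subsolution}
For $k\ge0$, set
\[
b_k=\tfrac87\,2^{-k}-\tfrac{64}{63}\,4^{-k}>0,\qquad c_k=b_k-b_{k+3}=2^{-k}-4^{-k}\ge0,
\]
\[
\ell_k=b_ky_k+b_{k+1}y_{k+1}+b_{k+2}y_{k+2},\qquad g_k=\ell_{k+1}+c_kr_k.
\]
Since $\ell_k-\ell_{k+1}=c_ky_k$, we have
\begin{equation}\label{eq:match}
g_k=\ell_k\ \text{ on }\{y_k>0\},\qquad g_k=\ell_{k+1}\ \text{ on }\{y_k<0\}.
\end{equation}
Both $\frac12$ and $\frac14$ are roots of $\frac73\lambda-\frac{10}3\lambda^2-\frac8{21}(1-\lambda^3)$. This gives the first of the identities
\begin{equation}\label{eq:values}
g_k(w_k)=0,\qquad g_k(x_k(s))=\tfrac27(s-1)q_k-\tfrac4{63}(3s-1)q_k^2,
\end{equation}
where $q_k=2^{-k}$. The second is a direct substitution.

The open sets $V_i=\{y_{i-1}<0\}$ cover $T^\an$. Define
\begin{equation}\label{eq:f}
f=\max\{0,\ g_k\mid k\ge0,\ k\equiv i\bmod 3\}\qquad\text{on }V_i.
\end{equation}

\begin{prop}\label{prop:f}
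The function $f$ is well defined, and $\max\{f,\eta\}$ is admissible for all $\eta\in\Q_{>0}$. Moreover $0\le f\le C(1+\|y\|)$, $f(w_i)=0$, and $f(x_i(s))\ge(s-1)^2/126$ for $1\le s\le2$.
\end{prop}
\begin{proof}
On $V_i\cap V_{i+1}$, both $y_{i-1}$ and $y_i$ are negative. Where $y_{i+1}\le0$, both definitions give $0$. Where $y_{i+1}>0$, we have $g_k=\ell_{k+1}=g_{k+1}$ for $k\equiv i$. The only unmatched term is $g_0$ on $V_2\cap V_0$, where it equals $(-8+12y_1+6y_2)/63<0$. So $f$ is well defined.

The bound $g_k\le C2^{-k}(1+\|y\|)$ gives the growth estimate. It also shows that locally only finitely many terms exceed $\eta$. The last two claims follow from \eqref{eq:values}, choosing $k\equiv i$ with $(s-1)/16<q_k\le(s-1)/2$ when $s>1$.
\end{proof}

\subsection{Tripods and the upper bound}
Set $H_k=g_k-g_{k+3}$. This is an affine function of $(y_k,r_k,y_{k+1})$, in which $y_{k+1}$ has coefficient $q_k(4-3q_k)/16>0$. It vanishes at $w_k$ and at
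\[
P_k:=x_k(s_k),\qquad s_k=\frac{4-q_k}{4-3q_k}=1+\frac{2q_k}{4-3q_k}.
\]
For $k\ge1$, it also vanishes at $P_{k\pm1}$, by \eqref{eq:match}. Hence $\Sk_k\cap\{H_k=0\}$ contains a tripod $Y_k$ with center $P_k$. It consists of the \emph{edges} $E_k=[P_{k-1},P_k]$ and $E_{k+1}=[P_k,P_{k+1}]$, and of the \emph{leg} $[P_k,w_k]$.

We have $y_k(P_{k-1})=s_{k-1}$ and $y_k(P_{k+1})=-1-s_{k+1}$. It follows that $P_k$ is a convex combination
\begin{equation}\label{eq:bary}
P_k=\alpha_kP_{k-1}+\beta_kP_{k+1}+\gamma_kw_k,\qquad
(\alpha_k:\beta_k:\gamma_k)=\Big(\frac1{s_{k-1}}:\frac1{1+s_{k+1}}:\frac{21}8\Big).
\end{equation}
The weights are rational and bounded away from $0$, and $\alpha_k+\beta_k<1/2$.

\begin{prop}\label{prop:upper}
If $\psi$ is psh on $T_0$ and $\psi(w_i)\le0$ for all $i$, then there is $C>0$ such that $\psi(x_0(s))\le C(s-1)^2$ for $1\le s\le2$.
\end{prop}
\begin{proof}
The numbers $e_k=g_k(P_k)=\frac4{63}q_k^2/(4-3q_k)$ satisfy $e_k=\alpha_ke_{k-1}+\beta_ke_{k+1}$, by \eqref{eq:match} and \eqref{eq:bary}. Pick $M>0$ with $\psi(P_0)\le Me_0$, and set $m_k=\max\{\psi(P_k)-Me_k,0\}$. This sequence is bounded, $m_0=0$, and Lemma~\ref{lem:convex} gives $m_k\le\frac12\sup_jm_j$ for $k\ge1$. Hence $m_k=0$ for all $k$, so $\psi(P_k)\le M4^{-k}$. Since $s_k-1$ is comparable to $2^{-k}$, we conclude by convexity between the points $x_0(s_{3j})$.
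\end{proof}

\subsection{Proof of Theorem A}
In this proof we normalize $\log|t|=-1/3$. Let $K'=K(\tau)$ with $\tau^3=t$, let $\zeta$ be a primitive cube root of unity, and let $z_0,z_1,z_2$ be homogeneous coordinates on $\P^2_K$. Set
\[
X_i=z_0+\zeta^i\tau z_1+\zeta^{2i}\tau^2z_2,\qquad u_i=tX_{i+1}/X_i.
\]
This embeds $T$ in $\P^2_{K'}$, with $a=t^3$. The Galois group permutes the $X_i$ cyclically, and hence also the $u_i$ and the $w_i$. The $w_i$ are therefore the preimages of a single divisorial point $w$ of $\P^2_K$.

The cubic $X_0X_1X_2$ is defined over $K$. Put $\chi=\frac13\log\|X_0X_1X_2\|$. By (F1), the pullback $\psi$ of $\f_w-\chi+\chi(w)$ to $T^\an$ is psh, and it vanishes at the $w_i$. So Proposition~\ref{prop:upper} applies to $\psi$.

For the lower bound, note that $\rho=\max_i\log\|X_i\|-\chi$ grows linearly in $\|y\|$. Take rational numbers $\lambda>0$ small and $M>\max_i\rho(w_i)$. Then
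\[
\chi+\max\{\lambda f,\ \rho-M\}
\]
equals $\max_i\log\|X_i\|-M$ near the boundary of $T$. By (F4) and Proposition~\ref{prop:f}, it is a continuous $\om$-psh function on $\P^2_{K'}$. The maximum of its Galois conjugates descends to an element of $\CPSH(\om)$ over $K$. This follows from (F1), because the maximal norm of the conjugates of a section equals $\max_j\|\mathrm e_j\|^{1/j}$, where the $\mathrm e_j$ are their elementary symmetric functions. The descended function has value $\chi(w)$ at $w$, so $\psi\ge\lambda f$. Altogether,
\[
C^{-1}(s-1)^2\le\psi(x_0(s))\le C(s-1)^2\qquad\text{for }1\le s\le2.
\]

Finally, let $N$ be a small polygon around this segment in the skeleton of $T$. On $N$ we have $|X_0|<|X_1|<|X_2|$. The elementary symmetric functions $\mathrm e_j$ of the $X_i$ thus satisfy
\[
|\mathrm e_2/\mathrm e_1^2|=|X_1/X_2|,\qquad|\mathrm e_3/\mathrm e_1^3|=|X_0X_1/X_2^2|.
\]
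By Lemma~\ref{lem:P}, $N$ maps piecewise affinely into a dual complex of $\P^2_K$. On its image, $\chi$ agrees with a model function. A short initial piece of the segment therefore has the required properties. \qed

\section{A tube along the spiral}

We keep the notation of \S\S2.1--2.3. Let $Q_k$ be the midpoint of $E_k$, and $Y_k^\circ$ the tripod $Y_k$ minus its three endpoints. A point $x$ lies \emph{over} a point of $Y_k$ if $\pi_k(x)$ is that point. Set $\bar g_k=\frac12(g_k+g_{k+3})$. Near the open edge $E_{k+1}$ we have $\bar g_k=\bar g_{k+1}$ and $H_k=H_{k+1}$.

\subsection{The tube}
Define
\[
F_k=\prod_{j=k}^{k+2}u_j^{4^{k+2}c_j},\qquad n_k=4^{k+3}(c_k-c_{k+3})=7(2^{k+3}-9).
\]
The exponents are integers, $n_k$ is odd, and $F_k^4=F_{k+1}u_k^{n_k}$. The function
\[
G_k:=F_{k+1}(1+u_k)^{n_k}=F_k^4(1+u_k^{-1})^{n_k}
\]
satisfies $H_k=4^{-k-3}\log|G_k|$. Consider the open set $\cT_k=\{|G_k-1|<1\}\subset\{H_k=0\}$.

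Where $y_k>0$, it is the disjoint union of four sheets $\{|F_k-\zeta|<1\}$ with $\zeta^4=1$. We call the sheet with $\zeta=1$ the \emph{main sheet}, and the others \emph{side sheets}. Where $y_k<0$, it equals $\{|F_{k+1}-1|<1\}$. Thus, over the open edge $E_{k+1}$, the set $\cT_k$ is the main sheet of $\cT_{k+1}$.

Fix a small rational number $\e>0$. Let $v_k$ be the continuous function on $\cT_k$ which is affine in $(y_k,r_k)$ on each of the six branches, and takes the values
\begin{itemize}
\item $-\e^k$ over $P_k$, $-\e^{k+1}$ over $P_{k+1}$, and $0$ over $w_k$;
\item $-\e^{k-1}$ on the main sheet over $P_{k-1}$;
\item $d_k$ on the side sheets over $Q_k$.
\end{itemize}
Here $d_k$ is defined by
\begin{equation}\label{eq:dk}
-\e^k=\alpha_k\left(-\tfrac14\e^{k-1}+\tfrac34(2d_k+\e^k)\right)-\beta_k\e^{k+1},
\end{equation}
so that $d_k=(\frac16+O(\e))\e^{k-1}$, uniformly in $k$.

\begin{lem}\label{lem:harm}
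The function $v_k$ is harmonic on $\cT_k$.
\end{lem}
\begin{proof}
By \eqref{eq:bary} and \eqref{eq:dk}, averaging $v_k$ over the four sheets gives a rational affine function of $(y_k,r_k)$, which is harmonic. The difference between $v_k$ and this average is a rational multiple of the function $e$ equal to $-3y_k/4$ on the main sheet, $y_k/4$ on the side sheets, and $0$ where $y_k\le0$.

Pick integers with $mn_k+4m'=1$. Using the binomial series for $G_k^{1/4}$, set
\[
\rho=(G_k^{1/4}/F_k)^m(1+u_k^{-1})^{m'}.
\]
Then $\rho^4=1+u_k^{-1}$ and $F_k\rho^{n_k}=G_k^{1/4}$. So $1-\rho$ is invertible, and where $y_k>0$ we have $|1-\rho|<1$ exactly on the main sheet. Since $|1-\rho^4|=|u_k|^{-1}$, we get $e=\log|1-\rho|+y_k/4$.
\end{proof}

Let $k_0$ be large, depending on $\e$. Let $\Omega_k$ be the part of $\cT_k$ over $Y_k^\circ$, with the side sheets over $[P_{k-1},Q_k]$ removed. For $k=k_0$, we remove the main sheet over this segment as well. The functions $\bar g_k$ and $v_k$ glue to harmonic functions $\bar g$ and $v$ on the open set $\Omega=\bigcup_{k\ge k_0}\Omega_k$. Indeed, Lemma~\ref{lem:sep} below shows that the $\Omega_k$ only overlap along common edges.

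\subsection{Barriers}
Let $\sigma_k$ be the affine function of $(y_k,r_k)$ with
\[
\sigma_k(Q_k)=d_k,\qquad\sigma_k(Q_{k+1})=d_{k+1},\qquad\sigma_k(w_k)=0.
\]
By \eqref{eq:bary},
\[
\sigma_k(P_k)=\frac{2(\alpha_kd_k+\beta_kd_{k+1})}{1+\alpha_k+\beta_k}.
\]
This is less than $d_k$ and comparable to $\e^{k-1}$. Parametrize $E_{k+1}$ by $\theta\in[0,1]$, starting from $P_k$. For small $\e$, linear interpolation gives the following facts.
\begin{itemize}
\item[(a)] The function $\sigma_k$ is positive on $E_k$, on $[P_k,w_k)$, and on $E_{k+1}$ up to its zero $\theta_k$, where $0<\theta_k-\frac12=O(\e)$.
\item[(b)] We have $v\le\sigma_k$ on the side sheets over $(Q_k,P_k)$, and $v\le0$ on the rest of $\Omega_k$.
\item[(c)] Over $\theta_k$, we have $\sigma_{k+1}>0$, and $v_{k+1}>0$ on the side sheets.
\item[(d)] Near $\theta=\frac14$, the function $\sigma_k$ is comparable to $\e^{k-1}$, whereas $\sigma_{k+1}$ and $v$ are $O(\e^k)$.
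\end{itemize}
Define open sets
\[
U_k=\{|H_k|<8\sigma_k,\ y_k<\tfrac34s_{k-1}\}.
\]

\begin{lem}\label{lem:sep}
Let $k\ge k_0$. On $\Omega_k$, and on $\overline{U_k}$ minus the points over $w_k$, the two largest terms in \eqref{eq:f} are $g_k$ and $g_{k+3}$, up to the identifications \eqref{eq:match}. All other terms are strictly smaller. In particular, on these sets
\[
f=\bar g_k+\tfrac12|H_k|>0,
\]
and the sets attached to $k\ne j$ can only meet if $|k-j|=1$, near the common edge. Moreover, $\sigma_k\le f$ on $U_k$ and $|v|\le f$ on $\Omega_k$.
\end{lem}
\begin{proof}
For $j\equiv k$, \eqref{eq:values} gives
\[
(g_k-g_j)(P_k)=\tfrac4{63}(3s_k-1)(q_j-q_k)(q_j-q_{k+3}).
\]
The formula also covers the term $0$ (take $q_j=0$) and, when $k\equiv2$, the term $\ell_0$ (take $q_j=2$). If $j\ne k,k+3$, the right-hand side is at least $c4^{-k}$, for an absolute constant $c>0$.

By linearity, the gap along $Y_k^\circ$ is at least $c4^{-k}\nu$, after decreasing $c$. Here $\nu$ equals $1$ on the edges and decreases linearly to $0$ along the leg.

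On $\overline{U_k}$ we have $\sigma_k=O(\e^{k-1}\nu)$. So the coordinates of a point of $\overline{U_k}$ differ from those of a point of $Y_k$ only by a change of $y_{k+1}$ of size $O(2^k\e^{k-1}\nu)$. For $\e<1/8$ this is $o(4^{-k})\nu$. Since the terms are uniformly Lipschitz, half of the gap persists. The last claim follows, because $f\ge\frac c2 4^{-k}\nu$, while $\sigma_k$ and $v_k$ are $O(\e^{k-1}\nu)$.
\end{proof}

On $U_k$, consider the admissible function
\[
O_k=\bar g_k+\sigma_k+4^{-k-4}J_k,\qquad J_k=2\log\max\{|G_k-1|,e^{-1/10}\}-\log|G_k|.
\]
On $\cT_k$ we have $J_k<0$. Outside $\cT_k$ we have $J_k=\big|\log|G_k|\big|$, so that
\begin{equation}\label{eq:O}
O_k\le\bar g_k+\sigma_k+\tfrac14|H_k|,\qquad\text{with equality outside }\cT_k.
\end{equation}
Over the middle half of $E_{k+1}$ we have $y_k\le-\frac12$ and $y_{k+1}\ge\frac14$. The formulas for $G_k$ and $G_{k+1}$ in terms of $F_{k+1}$ then show that
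\begin{equation}\label{eq:J}
J_k=J_{k+1}\qquad\text{on the main sheet over the middle half of }E_{k+1}.
\end{equation}

\subsection{The modified subsolution}
Let $A_k$ be the affinoid subset of the main sheet over $Q_k$ on which $|G_k-1|\le e^{-1/10}$.

\begin{prop}\label{prop:mod}
There is a uniform limit $\tilde f$ of admissible functions on $T^\an$ such that $0\le\tilde f\le2f$ and, for all large $k$,
\[
\tilde f(P_k)>\bar g_k(P_k),\qquad\tilde f(Q_k)=\bar g_k(Q_k)+d_k,\qquad\tilde f=\bar g_k+v_k\ \text{ on }A_k.
\]
\end{prop}
\begin{proof}
Near $E_{k_0}$, the function $f$ has size $4^{-k_0}$, while $\sigma_{k_0}$ and $v_{k_0}$ are $O(\e^{k_0-1})$. So there is $\kappa\in\Q_{>0}$ such that $2f-\kappa$ strictly exceeds $f$, $O_{k_0}$ and $\bar g_{k_0}+|v_{k_0}|$ on $\overline{U_{k_0}}\cap\{y_{k_0}\ge0\}$, wherever these are defined.

For $\eta\in\Q\cap(0,1)$, set $h_\eta=\bar g+(1-\eta)v$. Let $f_\eta$ be the maximum of the following functions, each taken on its own domain:
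\[
\max\{\eta,2f-\kappa\}\text{ on }T^\an;\qquad O_k\text{ on }U_k\ (k\ge k_0);\qquad h_\eta\text{ on }\Omega;\qquad f\text{ on }T^\an\setminus\Omega.
\]
We claim that $f_\eta$ is admissible. By Lemma~\ref{lem:sep} and \eqref{eq:O}, $f_\eta\le\max\{\eta,2f\}$. Thus $f_\eta=\eta$ near $\{f=0\}$. On $\{f>0\}$, the families $(U_k)$ and $(\Omega_k)$ are locally finite. It therefore suffices to check the following, at each boundary point $x$ of a domain with $f(x)>0$: the limit values of the corresponding function are strictly smaller than some function of the list that is defined near $x$.

\smallskip
\emph{Suppose $x\in\partial\Omega$.} If $x$ lies over $Q_{k_0}$, we use $2f-\kappa$. Otherwise, there is $k\ge k_0$ such that $x\notin\cT_k$ and $x$ lies over
\[
(Q_k,P_k]\cup[P_k,Q_{k+1}]\cup[P_k,w_k).
\]
This includes the points of the side sheets of $\cT_{k+1}$ over $Q_{k+1}$. Then $x\in U_k$ and $O_k(x)=f(x)+\sigma_k(x)$, with $\sigma_k(x)>0$. By (b), the limit values of $v$ at $x$ are at most $\sigma_k(x)$. So $O_k$ strictly dominates both $f$ and $h_\eta$ near $x$.

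\smallskip
\emph{Suppose $x\in\partial U_k$.} There are three cases.

(1) Assume $|H_k(x)|=8\sigma_k(x)>0$. Then $O_k=\bar g_k+\frac38|H_k|<f$ at $x$. Moreover $x\notin\overline\Omega$, since the two largest terms of $f$ differ at $x$.

(2) Assume $H_k(x)=\sigma_k(x)=0$. Then $x$ lies over the point $\theta_k$ of $E_{k+1}$, and $x\in U_{k+1}$. If $x$ is on a side sheet of $\cT_{k+1}$, then $x\in\Omega$, and $O_k=\bar g<h_\eta$ at $x$ by (c). Otherwise $J_k=J_{k+1}\le0$ at $x$, and $O_k(x)<O_{k+1}(x)$, again by (c).

(3) Assume $y_k(x)=\frac34s_{k-1}$. If $k=k_0$, we use $2f-\kappa$. Otherwise, (d) shows that $\sigma_{k-1}$ is much larger than $\sigma_k$ and $|v|$ at $x$, so $x\in U_{k-1}$. Off the main sheet, \eqref{eq:O} gives $O_k(x)<O_{k-1}(x)$. On the main sheet, $x\in\Omega$, and \eqref{eq:J} gives $O_k<\frac14O_{k-1}+\frac34h_\eta$ at $x$.

\smallskip
This proves the claim. As $\eta\to0$, $f_\eta$ converges uniformly to a function $\tilde f$. For large $k$, we have $2f-\kappa<0$ over $Y_k$. The monomial points $P_k$ and $Q_k$ lie outside $\cT_k$, and $Q_k$ lies outside $\cT_{k-1}$, so \eqref{eq:O} gives the first two assertions. On $A_k$, both $O_{k-1}$ and $O_k$ are at most $\bar g_k+d_k-\frac15 4^{-k-4}$. For large $k$ this is less than $\bar g_k+v_k$, which gives the third.
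\end{proof}

\subsection{The maximum principle in the tube}
Fix $k_1>k_0$ such that Proposition~\ref{prop:mod} applies for all $k\ge k_1$. Let $S$ consist of the three points $w_i$, the finite Shilov boundary of $A_{k_1}$, and the points $Q_k$ with $k\ge k_1$. All points of $S$ are divisorial.

Let $Z_k$ be the set of points over $[Q_k,P_k]\cup[P_k,Q_{k+1}]\cup[P_k,w_k]$ at which $|G_k-1|\le e^{-1/10}$.

\begin{prop}\label{prop:max}
If $\psi$ is psh on $T_0$ and $\psi\le\tilde f$ on $S$, then $\psi\le\bar g_k+v_k$ on $Z_k$ for all $k\ge k_1$.
\end{prop}
\begin{proof}
The functions $\psi-\bar g_k-v_k$ glue to a function $\chi$ on $Z=\bigcup_{k\ge k_1}Z_k$. Call a point of $Z_k$ an \emph{end} if it lies over $w_k$, or on a side sheet over $Q_k$, or in $A_{k_1}$. Then $\chi\le0$ at the ends. In the first two cases this follows from $\psi\le\psi\circ\pi_k$. In the third, $\bar g+v$ is constant on $A_{k_1}$, and we use the Shilov boundary.

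By Lemma~\ref{lem:convex}, $\psi\le\max\{\tilde f(Q_k),\tilde f(Q_{k+1}),0\}$ on $Z_k$. Hence $\limsup_k\max_{Z_k}\chi\le0$. If the proposition fails, $\chi$ therefore attains a positive maximum $M$ on $Z$, at a point $x$ of some $Z_k$.

Extend the ground field so that $x$ lifts to a rational point, and consider the smooth curve $\Gamma=\{G_k=G_k(x)\}$. Let $\Gamma_0$ be the connected component of $\Gamma\cap Z_k$ containing $x$. Since $G_k$ is a nontrivial monomial in $u_{k+1}$ times a function of $u_k$, the set $\Gamma_0$ is finite and flat over the connected affinoid of the $u_k$-line that defines $Z_k$. In particular, $\Gamma_0$ contains a point over $w_k$.

Near any point of $\Gamma_0$ that is not an end, $\Gamma$ is contained in $Z$; over $Q_k$ and $Q_{k+1}$ this uses \eqref{eq:J}. Moreover, $\chi$ is subharmonic on $\Gamma$ there, by Lemma~\ref{lem:harm}. So $\{\chi=M\}$ is open and closed in $\Gamma_0$. It must then contain an end, a contradiction.
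\end{proof}

\subsection{Proof of Theorem C}
Take a chart as in Lemma~\ref{lem:chart} with $R=6$. Identify $T$ with the torus in the first two coordinates $(u_0,u_1)$, taking $a=t$. Let $\iota\colon T_0\to B_R$ be the extension by the Gauss norm of radius $1$ in the remaining coordinates.

For rational $\lambda>0$ small, $\lambda\tilde f+y_0+y_1$ tends to $-\infty$ along the coordinate axes. For rational $M$ large,
\[
\Phi=\max\{\lambda\tilde f+y_0+y_1,\,-M\}
\]
is thus a uniform limit of admissible functions on $\A^{n,\an}_{K'}$, equal to its first term over $T_0$. Lemma~\ref{lem:chart} gives $\f^\flat\in\CPSH(\om)$ with $\f^\flat=\delta\Phi$ on $B_R$.

Exhaust $S$ by finite sets $S_m$, and let $\f_m$ be the envelope of the functions in $\CPSH(\om)$ that are at most $\f^\flat$ on $\iota(S_m)$. These decrease to a bounded $\om$-psh function $\f\ge\f^\flat$. By (F2) and (F3), $\MA_\om(\f)$ is supported in the closure of $\iota(S)$.

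This closure adds only the three points $\iota(x_i(1))$, so it is countable. Apart from finitely many divisorial points, it lies in a bounded part of the toric skeleton of the chart. By Lemma~\ref{lem:P}, it is contained in a dual complex. So $\f$ is continuous, by (F3).

The function $\psi=\lambda^{-1}(\delta^{-1}\f\circ\iota-y_0-y_1)$ is psh on $T_0$. It satisfies $\psi\ge\tilde f$, with equality on $S$. For large $k\equiv0\bmod3$, choose $P'_k\in Z_k$ over $P_k$ whose image in the $u_0$-line is the Gauss point. Propositions~\ref{prop:mod} and~\ref{prop:max} give
\[
\psi(P'_k)\le\bar g_k(P_k)-\e^k<\tilde f(P_k)\le\psi(P_k).
\]
Hence $\f(\iota(P'_k))<\f(\iota(P_k))$.

On the other hand, consider a polynomial $h=\sum h_m(u_0)u_1^m$. Its nonzero terms have the same absolute values at $P_k$ and $P'_k$. For large $k$ these values are pairwise distinct, because the $s_k$ are. Thus $|h(P_k)|=|h(P'_k)|$ for large $k$. The sequences $\iota(P_k)$ and $\iota(P'_k)$ are therefore twins, and $\f$ fails (R) by Lemma~\ref{lem:R}. \qed

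\section{Green's functions and negative curves}

\subsection{A surface of Picard number three}
Choose a complex elliptic curve $D$, a point $p\in D$, and line bundles $L_1,L_2$ of degree two such that $L_1,L_2,\mathcal O(p)$ are $\Z$-linearly independent in $\Pic(D)$. The two pencils embed $D$ in $\P^1\times\P^1$ as a curve of bidegree $(2,2)$.

Blow up eight times at the point $p$ of the successive strict transforms of $D$. Then contract the first seven exceptional curves, which form a chain of $(-2)$-curves. We obtain a projective surface $S$ of Picard number three, with one $A_7$ point and one exceptional curve $F$.

The strict transform of $D$, still denoted by $D$, lies in the smooth locus of $S$ and meets $F$ transversally at $p$. It satisfies $D\sim-K_S$ and $D^2=0$, so it is nef. The following is a variant of an argument in \cite[\S3]{CLTU}.

\begin{lem}\label{lem:curves}
There are infinitely many irreducible curves $C_j\subset S$ with $C_j^2<0$. They span $K_S$-negative extremal rays of $\Psef(S)$, which converge to $\R_{\ge0}D$.
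\end{lem}
\begin{proof}
By our choice, restriction from the divisor class group of $S$ to $\Pic(D)$ is injective. Hence every irreducible curve other than $D$ meets $D$. A pseudoeffective class orthogonal to $D$ thus has no negative part, and is proportional to $D$ by the Hodge index theorem. So
\[
\Psef(S)\cap\{K_S\ge0\}=\R_{\ge0}D,
\]
and this ray is extremal.

We now use the cone and contraction theorems \cite[Theorem 3.7]{KM}. The cone $\Psef(S)$ is generated by $D$ and the $K_S$-negative extremal rays, and these can only accumulate at $\R_{\ge0}D$. Since the Picard number is three, each such ray is spanned by a negative curve.

If there were only finitely many such rays, $\Psef(S)$ would be polyhedral, and would have two distinct supporting planes along $\R_{\ge0}D$. This is impossible, since it contains the round positive cone, whose boundary contains $D$.
\end{proof}

Discard $F$ from the list. Let $s_j$ be the irreducible bihomogeneous form defining the image of $C_j$ in $\P^1\times\P^1$. For $r\in\R$ and a valuation $u$ on $\P^1\times\P^1$ that is trivial or divisorial, set
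\[
\Theta(r,u)=\sup_s\frac{\ord_F(s)-u(s)-ra}{a+b}.
\]
Here $s$ ranges over nonzero forms of bidegree $(a,b)\ne(0,0)$. A general form of bidegree $(0,1)$ shows that $\Theta\ge0$.

\begin{lem}\label{lem:Theta}
The function $\Theta(\cdot,0)$ is not piecewise affine on $[-5,5]$. For large $j$, there is $r_j\in[-5,5]$ such that $\Theta(r_j,\ord_{C_j})<\Theta(r_j,0)$.
\end{lem}
\begin{proof}
Attach to $s$ the point $(\lambda,\mu)=(a,\ord_F(s))/(a+b)$. It determines the ray spanned by the strict transform of $\{s=0\}$. Intersecting with $D$ gives $\mu\le2$, so the closure $\Pi$ of the set of these points is compact. The points $(\lambda_j,\mu_j)$ attached to the $s_j$ converge to $(\frac12,2)$.

Pull back an ample class under the contraction of $C_j$, and normalize it to have degree $1$ on $F$. It vanishes on $\Psef(S)$ only along $\R_{\ge0}C_j$. This gives $r_j\in\R$ such that $\mu-r_j\lambda$ attains its maximum on $\Pi$ only at $(\lambda_j,\mu_j)$.

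Comparison with $(0,0),(1,0)\in\Pi$ yields $|r_j|\le4+o(1)$. The convex function $\Theta(\cdot,0)$ has derivative $-\lambda_j$ at $r_j$. The $\lambda_j$ are pairwise distinct, since the points $(\lambda_j,\mu_j)$ are distinct points of the upper boundary of $\Pi$. This proves the first claim.

Now write $s=s_j^ms'$ with $s_j\nmid s'$. The strict transform of $\{s'=0\}$ has nonnegative intersection with $C_j$. This is a closed condition on $\Pi$ which excludes $(\lambda_j,\mu_j)$. So the contribution of $s'$ to $\Theta(r_j,\ord_{C_j})$ stays uniformly below $\Theta(r_j,0)$. The contribution of $s_j$ is smaller than $\Theta(r_j,0)$ too, as $\ord_{C_j}(s_j)=1$. The contribution of $s$ is a convex combination of these two.
\end{proof}

\subsection{Proof of Theorem B}
Denote the coordinates on $\P^n$ by $A_0,A_1,B_0,B_1,z_4,\dots,z_n$. A polynomial $h$ over $K$ decomposes uniquely into terms $t^ez^\gamma s(A,B)$, indexed by $(e,\gamma,a,b)$, with $s$ a complex form of bidegree $(a,b)$. The formula
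\[
\log|h|=\max\{-e-ra-u(s)\}
\]
defines a multiplicative norm, and hence a point $x(r,u)\in\P^{n,\an}_K$. The point $w=x(0,\ord_F)$ is divisorial.

Let $\Phi$ be the sum of $\f_w$ and the logarithm of the largest absolute value of the coordinates. By (F1),
\begin{equation}\label{eq:siciak}
\Phi=\sup_h\frac{\log|h|-\log|h(w)|}{\deg h},
\end{equation}
where $h$ ranges over homogeneous polynomials of positive degree. At $x(r,u)$, replacing $h$ by its dominant term does not decrease the quotient. Since $\Theta\ge0$, factors $z^\gamma$ do not increase the supremum. Therefore
\[
\f_w(x(r,u))=\Theta(r,u)-\max\{0,-r\}.
\]

The points $x(r,0)$ form a line in the toric skeleton of $\P^n$. So $\f_w$ fails (P), by Lemmas~\ref{lem:P} and~\ref{lem:Theta}.

Next set $x_j=x(r_j,0)$ and $x_j'=x(r_j,\ord_{C_j})$. If $h$ has finitely many terms, then $|h(x_j)|=|h(x'_j)|$ as soon as $s_j$ divides none of them. Such $h$ are dense and $(r_j)$ is bounded, so the two sequences are twins by (F1). Since $\f_w(x'_j)<\f_w(x_j)$, Lemma~\ref{lem:R} shows that $\f_w$ fails (R). \qed

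\section{Green's functions on arbitrary varieties}

\begin{proof}[Proof of Corollary D]
Closed points are dense in $X^\an$, so it suffices to work near a closed point $p$, with residue field $K'$. Let $w$ be the point of $\P^{n-1}_{K'}$ given by Theorem~A if $n=3$, and by Theorem~B if $n\ge4$. Choose a chart as in Lemma~\ref{lem:chart} with $R>\sup|\f_w|$.

For $x\in\P^{n-1,\an}_{K'}$ and $|\rho|\le R$, let $(x,\rho)\in B_R$ be the Gauss point of the line over $x$ at which $\log\max|z_i|=\rho$. The point $\tilde w=(w,0)$ is divisorial. The function $\Phi$ of \eqref{eq:siciak} satisfies $\Phi(x,\rho)=\f_w(x)+\rho$.

The absolute value of a polynomial $h$ at $(x,\rho)$ is the largest absolute value of its homogeneous parts. Hence $|h(x,\rho)|\le|h(\tilde w)|$ whenever $\Phi(x,\rho)\le0$. By Lemma~\ref{lem:chart}(i), the Green's function $\f_{\tilde w}$ on $X$ is nonpositive at such points. By Lemma~\ref{lem:chart}(ii), $\f_{\tilde w}\ge\delta\max\{\Phi,0\}$ on $B_R$ for some $\delta>0$. Thus
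\begin{equation}\label{eq:hull}
\f_{\tilde w}(x,\rho)=0\iff\rho\le-\f_w(x).
\end{equation}

The proofs of Theorems A and B provide a polytope $N$, as in Lemma~\ref{lem:P}, on which $\f_w$ is not piecewise affine. The same lemma applies to $N\times[-R,R]$, using a coordinate of the chart as the additional function. If $\f_{\tilde w}$ satisfied (P), its zero set in $N\times[-R,R]$ would be polyhedral. This contradicts \eqref{eq:hull}.

If $n\ge4$, take $x_j,x'_j$ as in \S4.2, and set $\rho_j=-\f_w(x'_j)$. The sequences $(x_j,\rho_j)$ and $(x'_j,\rho_j)$ are twins, by Lemma~\ref{lem:chart}(iii). By \eqref{eq:hull}, $\f_{\tilde w}$ is positive on the first and zero on the second. So it fails (R) as well.
\end{proof}

\begin{thebibliography}{BGJKM}
\bibitem[APW]{APW} O.~Amini, M.~Piquerez, L.~Wu. \emph{On solutions to tropical Monge--Amp\`ere equations}. arXiv:2610.25602.
\bibitem[BL]{BL} H.~Blum, Y.~Liu. \emph{Valuative independence for Calabi--Yau varieties}. arXiv:2604.27890.
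\bibitem[BFJ15]{BFJ15} S.~Boucksom, C.~Favre, M.~Jonsson. \emph{Solution to a non-Archimedean Monge--Amp\`ere equation}. J. Amer. Math. Soc. \textbf{28} (2015).
\bibitem[BFJ16]{BFJ16} S.~Boucksom, C.~Favre, M.~Jonsson. \emph{Singular semipositive metrics in non-Archimedean geometry}. J. Algebraic Geom. \textbf{25} (2016).
\bibitem[BJ]{BJ} S.~Boucksom, M.~Jonsson. \emph{Non-Archimedean Green's functions and Zariski decompositions}. C. R. Math. \textbf{362} (2024), 5--42. arXiv:2304.00144.
\bibitem[BGJKM]{BGJKM} J.~I.~Burgos Gil, W.~Gubler, P.~Jell, K.~K\"unnemann, F.~Martin. \emph{Differentiability of non-archimedean volumes and non-archimedean Monge--Amp\`ere equations}. Algebr. Geom. \textbf{7} (2020).
\bibitem[CLTU]{CLTU} A.-M.~Castravet, A.~Laface, J.~Tevelev, L.~Ugaglia. \emph{Blown-up toric surfaces with non-polyhedral effective cone}. arXiv:2009.14298.
\bibitem[DR]{DR} C.~Dionne, M.~Roth. \emph{Seshadri constants on $\P^1\times\P^1$, and applications to the symplectic packing problem}. arXiv:2406.11656.
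\bibitem[GJKM]{GJKM} W.~Gubler, P.~Jell, K.~K\"unnemann, F.~Martin. \emph{Continuity of plurisubharmonic envelopes in non-archimedean geometry and test ideals}, with an appendix by J.~I.~Burgos Gil and M.~Sombra. Ann. Inst. Fourier \textbf{69} (2019).
\bibitem[GM]{GM} W.~Gubler, F.~Martin. \emph{On Zhang's semipositive metrics}. Doc. Math. \textbf{24} (2019).
\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.
\bibitem[Les]{Les} J.~Lesieutre. \emph{The diminished base locus is not always closed}. Compos. Math. \textbf{150} (2014).
\bibitem[Li]{Li} Y.~Li. \emph{Valuative independence and metric SYZ conjecture}. arXiv:2605.00516.
\bibitem[Nak]{Nak} N.~Nakayama. \emph{Zariski-decomposition and abundance}. MSJ Memoirs \textbf{14}, 2004.
\bibitem[Thu]{Thu} A.~Thuillier. \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}. Thesis, Universit\'e de Rennes~1, 2005.
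\end{thebibliography}

\end{document}
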